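\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Exact structure of the hidden vortex strings in spin-orbit-coupled dipolar Bose-Einstein condensates with a strong in-plane gradient magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the ring-shaped ground state of a Rashba-coupled pseudo-spin-1/2 dipolar condensate in a harmonic trap and an in-plane quadrupole field. The gradient $B$ tends to infinity while its product $\kappa=\lambda B$ with the spin-orbit strength is held at an arbitrary value. The interactions need not be small. We prove that every ground state approaches one of two explicit spinors, with an error that is small relative to the exponentially small envelope throughout the central hole. For a ring with zero or small dipolar anisotropy, all hidden vortices lie on two crossed strings of opposite circulation. Their exact numbers are the numbers of zeros of the Bessel functions $J_0$ and $J_0\pm J_1$ below $\kappa/2$. For arbitrary anisotropy, the strings become arbitrarily long as $\kappa$ grows and obey a square-root spacing law. The spin texture is a cross of merons with total charge $\pm1/2$.
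\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit coupling (SOC) ties the spin of an atom to its momentum \cite{Lin}, a magnetic-field gradient ties it to its position \cite{Ray}, and the dipole-dipole interaction (DDI) adds a nonlocal anisotropic force \cite{Lahaye}. Li \emph{et al.} \cite{Li} simulated a two-component Bose-Einstein condensate subject to all three. At large quadrupole field they found a mixed ring whose hole contains a cluster of hidden vortices and antivortices. They also reported criss-crossed vortex strings and cross-shaped skyrmion lattices. Rotating and spin-1 condensates in the same field have been studied numerically \cite{Liu,Yang}. To our knowledge, no formula has been obtained for the number of these vortices, their positions, or the couplings at which they appear.

The closest analytical work concerns a different, rotationally symmetric field. Zhou \emph{et al.} \cite{Zhou} derived approximate Gaussian ring states for it, and found that the product of SOC strength and gradient controls their angular momentum. Luo \emph{et al.} \cite{Luo} solved the linear problem exactly when the two strengths are equal. Both use conservation of $L_z+\sigma_z/2$, which fails in a quadrupole field.

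There is a second difficulty. Hidden vortices \cite{Wen} sit where the density is exponentially small, so energy expansions cannot locate them. For a slowly rotating scalar gas, Aftalion, Jerrard and Royo-Letelier \cite{AJR} proved that the low-density region has no vortices. Here the task is to show that vortices are present and to count them.

We do this for true minimizers of the interacting Gross-Pitaevskii (GP) energy in the strong-field limit. We first obtain the wave function on the ring and in the whole hole (Theorem 1). We then find all of its zeros (Theorem 2) and describe the effect of dipolar anisotropy (Theorem 3). In this limit the hidden cluster, the crossed strings and the skyrmion lattice are a single structure, controlled by $\lambda B$.

Section II sets up the model. Section III states and proves the results, taking the field, the SOC, the DDI and the spin texture in turn. Section IV gives a summary and the limits of validity.

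\section{Formalism}

We use the dimensionless model of Ref.~\cite{Li} with $\lambda_x=\lambda_y=\lambda$, $\beta_{11}=\beta_{22}=\beta$ and $\gamma_{dd}=\gamma$. Let $\rho=|\psi_1|^2+|\psi_2|^2$, $\rho_s=|\psi_1|^2-|\psi_2|^2$ and $g_{c,s}=(\beta\pm\beta_{12})/2$. After adding the constant $B^2/2$, the energy is
\begin{align}
E[\psi]&=\langle\psi,H\psi\rangle+\tfrac12\langle\rho,K\rho\rangle+\tfrac12g_s\int\rho_s^2,\qquad \int\rho=1,\\
H&=\tfrac12(p^2+r^2+B^2)+\lambda\boldsymbol\tau\cdot\mathbf p+B(x\sigma_x-y\sigma_y),
\end{align}
where $\mathbf p=-i\nabla$ and $\boldsymbol\tau=(-\sigma_y,\sigma_x)$. The operator $K$ multiplies by $g_c+\gamma F(\mathbf k)$ in Fourier space, with
\begin{equation}
F=(2-3\Lambda)\cos^2\alpha+\Big(3\Lambda\frac{k_x^2}{k^2}-1\Big)\sin^2\alpha,\qquad
\Lambda=\sqrt\pi\,qe^{q^2}\mathrm{erfc}\,q,\qquad q=\frac{ka_z}{\sqrt2}.
\end{equation}
Here $\alpha$ is the tilt of the dipoles and $a_z$ is the axial oscillator length. The function $\Lambda$ is the average of $k^2/(k^2+k_z^2)$ over a Gaussian $k_z$ of variance $a_z^{-2}$. Hence $0\le\Lambda\le1$ and $-1\le F\le2$, and the real-space kernel of $F$ decays as $r^{-3}$ \cite{Cai}. We assume only
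\begin{equation}
0\le\gamma<\min(\beta,g_c),\label{stab}
\end{equation}
which allows both miscible and immiscible contact interactions. Then $K\ge g_c-\gamma>0$, and the interaction energy is at least a positive multiple of $\|\rho\|_2^2$. Ground states exist by the direct method. By elliptic regularity they lie in $H^2\cap C^2$ and solve
\begin{equation}
(H+W)\psi=\mu\psi,\qquad W=K\rho+g_s\rho_s\sigma_z.\label{GP}
\end{equation}

In polar coordinates $(r,\varphi)$ the Zeeman eigenvectors are $\chi_\pm(\varphi)=(1,\pm e^{-i\varphi})^T/\sqrt2$, with projectors $\Pi_\pm$. They obey
\begin{equation}
\sigma_z\chi_\pm=\chi_\mp,\qquad \partial_\varphi\chi_\pm=\tfrac i2(\chi_\mp-\chi_\pm),\qquad \chi_-^\dagger\boldsymbol\tau\chi_-=-(\sin\varphi,\cos\varphi).\label{chi}
\end{equation}
Completing squares gives
\begin{equation}
H=\tfrac12(\mathbf p+\lambda\boldsymbol\tau)^2-\lambda^2+V,\qquad V=\tfrac12(r-B)^2+2Br\,\Pi_+ .
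\end{equation}
The atoms are thus drawn to the circle $r=B$. We write $d=r-B$ and $G(d)=\pi^{-1/4}e^{-d^2/2}$.

Let $\bar\Lambda$ be the average of $\Lambda(|k|a_z/\sqrt2)$ over a standard normal variable $k$. The effective coupling along the ring is
\begin{equation}
g(\varphi)=g_c+\gamma\big[(2-3\bar\Lambda)\cos^2\alpha+(3\bar\Lambda\cos^2\varphi-1)\sin^2\alpha\big]\equiv\bar g\,(1+\varepsilon\cos2\varphi).
\end{equation}
Its anisotropy $\varepsilon=3\gamma\bar\Lambda\sin^2\alpha/(2\bar g)$ lies in $[0,1)$. For $m=0,1$ we define
\begin{gather}
n(\varphi)=\frac{\sqrt{1-\varepsilon^2}}{2\pi(1+\varepsilon\cos2\varphi)},\qquad
\kappa_m=\kappa-(m-\tfrac12)\varepsilon,\qquad
b_m(\varphi)=\sqrt{n(\varphi)}\,e^{im\varphi-\frac i2\kappa_m\sin2\varphi},\\
\Phi_m(\mathbf r)=c_Be^{-r^2/2}\int_0^{2\pi}\frac{d\theta}{2\pi}\,b_m(\theta)\chi_-(\theta)\,e^{(B\mathbf e_\theta+i\lambda\tilde{\mathbf e}_\theta)\cdot\mathbf r},\qquad
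U(r)=c_Be^{-r^2/2}I_0(Br).
\end{gather}
Here $\mathbf e_\theta=(\cos\theta,\sin\theta)$, $\tilde{\mathbf e}_\theta=(\sin\theta,\cos\theta)$ and $c_B=(2\sqrt\pi B)^{1/2}e^{-B^2/2}$. The envelope satisfies $\sqrt B\,U(B+d)\to G(d)$. Under the weight $e^{Br\cos(\theta-\varphi)}$ the mean distance of $\theta$ from $\varphi$ is $O((1+Br)^{-1/2})$. Therefore, for $\lambda B=\kappa$ and $r\le2B$,
\begin{equation}
\Phi_m/U=b_m(\varphi)\chi_-(\varphi)\,e^{i\lambda r\sin2\varphi}+O\big((1+Br)^{-1/2}\big).\label{lap}
\end{equation}

Near the center we use $(X,Y)=B(x,y)$ and the functions
\begin{equation}
\Psi_j(X,Y;\kappa,\varepsilon)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\frac{\exp\big(X\cos\theta+Y\sin\theta+ij\theta-\frac i2\kappa\sin2\theta\big)}{\sqrt{1+\varepsilon\cos2\theta}},\qquad j=0,\pm1.
\end{equation}
For $\varepsilon=0$ these are generalized Bessel functions \cite{Korsch}. With imaginary $X,Y$ they describe astigmatic Bessel beams \cite{Khonina}. Changes of the variable $\theta$ give
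\begin{equation}
\Psi_j(X,-Y)=\overline{\Psi_j(X,Y)},\quad \Psi_j(-X,-Y)=(-1)^j\Psi_j(X,Y),\quad
\Psi_j(X,Y;\kappa,\varepsilon)=i^j\Psi_{-j}(Y,X;\kappa,-\varepsilon).\label{sym}
\end{equation}
As in Eq.~(\ref{lap}), $\Psi_j$ has no zeros outside some disc, locally uniformly in $(\kappa,\varepsilon)$. Windings are counted counterclockwise. A zero is \emph{nondegenerate} if the Jacobian of the real and imaginary parts is nonzero there.

\section{Ground-state structures and spin textures}

Below, $c$ and $C$ are positive constants independent of $B$.

\subsection{Role of the in-plane quadrupole field}

\begin{theorem}
Fix $\kappa>0$, $L>0$ and interactions obeying (\ref{stab}). For each $B$, let $\psi$ be any ground state with $\lambda=\kappa/B$. There are $m\in\{0,1\}$ and a phase $\vartheta$, possibly depending on $B$, such that as $B\to\infty$
\begin{equation}
\sup_{r\le B+L}\frac{|\psi-e^{i\vartheta}\Phi_m|}{U}\to0.\label{main}
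\end{equation}
Moreover, in $C^1$ on bounded sets of $(X,Y)$,
\begin{equation}
\frac{e^{-i\vartheta}}{c_B}\,\psi\Big(\frac XB,\frac YB\Big)-\frac{(1-\varepsilon^2)^{1/4}}{2\sqrt\pi}
\begin{pmatrix}\Psi_m\\-\Psi_{m-1}\end{pmatrix}(X,Y;\kappa_m,\varepsilon)\to0.\label{core}
\end{equation}
There is $R_0$ such that, for large $B$, neither component vanishes in $R_0/B\le r\le B+L$.
\end{theorem}

So the ring is fully mixed even when $\beta_{12}>\beta$. Its components have total windings $(0,-1)$ or $(1,0)$, and its phase carries the quadrupolar modulation $\simeq\frac\kappa2\sin2\varphi$.

\emph{Proof.} We compare with the scalar problem
\[
E_0[\eta]=\langle\eta,H_0\eta\rangle+\tfrac12\langle\eta^2,K\eta^2\rangle,\qquad H_0=-\tfrac12\nabla^2+\tfrac12d^2 .
\]
This functional is strictly convex in $\eta^2$, so it has a unique positive normalized minimizer $\eta$, as in Ref.~\cite{LSY}.

\emph{Step 1: first bounds.} Direct differentiation gives
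\[
H_0U=[\tfrac12+\Upsilon(Br)]U,\qquad \Upsilon(z)=\tfrac12-z\Big[1-\frac{I_1(z)}{I_0(z)}\Big],\qquad |\Upsilon(z)|\le\frac C{1+z}.
\]
Hence, for real $f$,
\begin{equation}
\langle f,H_0f\rangle=\int\Big[(\tfrac12+\Upsilon)f^2+\tfrac12\big|\nabla f-f\,\nabla U/U\big|^2\Big].\label{gs}
\end{equation}
Since $(1+Br)^{-1}\le4B^{-2}(1+d^2)$ and $H_0\ge d^2/2$, we obtain $H_0\ge\frac12-CB^{-2}$.

Let $\tilde\eta$ be $G(d)\sqrt{n(\varphi)/r}$, smoothly cut off to $|d|<B/2$ and normalized. Then $\langle\tilde\eta,H_0\tilde\eta\rangle=\frac12+O(B^{-2})$ and $E[\tilde\eta\chi_-]\le\frac12+C/B$. The diamagnetic inequality gives $\langle\psi,H\psi\rangle\ge\langle|\psi|,H_0|\psi|\rangle-\lambda^2$. It follows that $\|\rho\|_2^2=O(B^{-1})$, $\|W\|_2=O(B^{-1/2})$ and $\mu=\frac12+O(B^{-1})$.

Because $V\ge0$ and $\nabla^2V=2$, integration by parts gives
\[
\|(-\tfrac12\nabla^2+V)\psi\|_2^2\ge\tfrac14\|\nabla^2\psi\|_2^2-1 .
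\]
By Eq.~(\ref{GP}), the norm on the left is at most $C+CB^{-1/2}\|\psi\|_{H^2}$. Thus $\|\psi\|_{H^2}$, $\|\psi\|_\infty$ and $\|W\|_{H^2}$ are bounded. The inequality $\|W\|_\infty^2\le C\|W\|_2\|W\|_{H^2}$ now yields
\begin{equation}
|\mu-\tfrac12|+\|W\|_\infty\le CB^{-1/4}.\label{small}
\end{equation}
The same bounds hold for $\eta$, since $\nabla^2(d^2/2)\le2$.

\emph{Step 2: a comparison principle in the hole.} Put $\omega(r)=B^{-1/4}+e^{-r}$, so that $(1+Br)^{-1/2}\le C\omega$. Suppose that a $C^2$ spinor $\xi$ satisfies, for $r\le2B$,
\begin{equation}
(H-\tfrac12)\xi=O(\omega)\xi+\mathcal R,\qquad |\mathcal R|\le CU,\qquad|\Pi_-\mathcal R|\le C\omega U.\label{hyp}
\end{equation}
The residual need not be small in the upper Zeeman branch. Where $\xi\ne0$, Kato's inequality \cite{Kato} gives
\begin{equation}
(H_0-\tfrac12-C\omega)|\xi|\le C\omega U+CU\frac{|\Pi_+\xi|}{|\xi|}-2Br\frac{|\Pi_+\xi|^2}{|\xi|}\le C\omega U\Big(1+\frac U{|\xi|}\Big).\label{kato}
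\end{equation}
For $r\le1$ the last step uses $\omega\ge e^{-1}$. For $r\ge1$ it follows by maximizing over $|\Pi_+\xi|$.

On the disc $r\le B-2$ define
\[
\mathcal N(r)=\int_0^r\frac{\omega(s)}{B-s}\,ds,\qquad \Xi=2-B^{1/8}\mathcal N .
\]
Since $\mathcal N=O(B^{-1/4}\log B)$, we have $1\le\Xi\le2$ for large $B$. Also $\mathcal N''\ge-\mathcal N'$, and
\[
\frac{U'}U+\frac1{2r}-\frac12=B-r+\frac{\Upsilon(Br)}r-\frac12\ge c(B-r).
\]
For $r\ge1$ this follows from the bound on $\Upsilon$. For $r\le1$ it follows from $\inf_z[I_1/I_0+1/(2z)]>0$. Consequently
\[
(H_0-\tfrac12)(U\Xi)\ge(cB^{1/8}-C)\,\omega U .
\]
Let $t>0$ be the maximum of $|\xi|/(U\Xi)$ on the disc. It is not attained at the origin, where $\Xi$ has a conical peak. If it is attained at another interior point, Eq.~(\ref{kato}) gives $t(cB^{1/8}-C)\le C(1+1/t)$, so $t\le CB^{-1/16}$. Therefore
\begin{equation}
\max_{r\le B-2}\frac{|\xi|}U\le2\max_{r=B-2}\frac{|\xi|}U+CB^{-1/16}.\label{comp}
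\end{equation}
By Eq.~(\ref{small}) this applies to $\psi$, and the same argument applies to $\eta$. In particular,
\begin{equation}
|\psi|+\eta\le CBe^{-B^2/8}\qquad(r\le B/2).\label{tail}
\end{equation}

\emph{Step 3: the density on the ring.} We claim that
\begin{equation}
h_B(d,\varphi)\equiv B\eta^2\to G(d)^2n(\varphi)\quad\text{uniformly for bounded }d.\label{dens}
\end{equation}
By Step 1, the measures $\eta^2d^2r$ are tight in $(d,\varphi)$, and $h_B$ is locally bounded in $L^2$. Equation (\ref{gs}) gives $\|\partial_r\eta-\eta U'/U\|_2\to0$, while $U'/U\to-d$. Every weak limit therefore has the form $h_\infty=G^2n_\infty(\varphi)$ with $\int n_\infty=1$.

Take a smooth compactly supported $h(d,\varphi)$ and put $\rho_h=h/B$. Near any point of the ring, $h$ converges with its derivatives to a function of the normal coordinate alone. The kernel of $K$ is integrable at infinity, so $BK\rho_h$ is bounded and converges locally uniformly to $K_1h$. Here $K_1$ acts in $d$ as the multiplier $g_c+\gamma F(k\mathbf e_\varphi)$. We now use $\langle\eta^2,K\eta^2\rangle\ge2\langle\eta^2,K\rho_h\rangle-\langle\rho_h,K\rho_h\rangle$ and let $h\to h_\infty$ in $L^2$. This gives
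\[
\liminf B\langle\eta^2,K\eta^2\rangle\ge\langle h_\infty,K_1h_\infty\rangle=(2\pi)^{-1/2}\int g\,n_\infty^2\,d\varphi .
\]
The trial state $\tilde\eta$ bounds the corresponding upper limit by $(2\pi)^{-1/2}\int gn^2$. Since $n\propto1/g$ is the unique normalized minimizer of this integral, $n_\infty=n$.

For uniform convergence, rotate the problem by an angle $t$. The rotated function $\eta_t$ minimizes the functional with the rotated operator $K_t$, and $\|K_t-K\|\le C|t|$. Put $\delta=\eta_t^2-\eta^2$. Convexity gives $E_0[\eta_t]-E_0[\eta]\ge c\|\delta\|_2^2$, and likewise for the rotated functional with $\eta$ and $\eta_t$ exchanged. Adding the two inequalities,
\[
2c\|\delta\|_2^2\le\tfrac12\langle\delta,(K-K_t)(\eta_t^2+\eta^2)\rangle\le C|t|B^{-1/2}\|\delta\|_2 .
\]
Thus $\partial_\varphi h_B$ is locally bounded in $L^2$. So $h_B(\cdot,\varphi)$ is bounded and equicontinuous in $\varphi$, with values in $L^2$ of any bounded $d$ interval. In particular $\sqrt B\eta$ is bounded in $L^2$ on unit discs near the ring. Interior elliptic estimates \cite{GT} then bound it and its gradient. Hence $h_B$ is equicontinuous, and Eq.~(\ref{dens}) follows.

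\emph{Step 4: the spin and phase on the ring.} Write $\psi=\eta w$. The splitting method of Lassoued and Mironescu \cite{LM}, which uses the equation for $\eta$, gives
\begin{equation}
E[\psi]-E_0[\eta]+\lambda^2=\int\eta^2\Big[\tfrac12|(\nabla+i\lambda\boldsymbol\tau)w|^2+2Br|\Pi_+w|^2\Big]
+\tfrac12\langle\rho-\eta^2,K(\rho-\eta^2)\rangle+\tfrac12g_s\int\rho_s^2.\label{split}
\end{equation}
By Eq.~(\ref{chi}), $|\rho_s|\le2|\psi||\Pi_+\psi|\le C|\Pi_+\psi|$. If $g_s<0$, the last term is therefore absorbed by half of the Zeeman term, up to an error that is exponentially small by Eq.~(\ref{tail}).

The radial and azimuthal components $\tau_r,\tau_\varphi$ have expectations $-\sin2\varphi$ and $-\cos2\varphi$ in $\chi_-$. Their matrix elements between $\chi_-$ and $\chi_+$ are imaginary, with moduli $|\cos2\varphi|$ and $|\sin2\varphi|$. For a function $f(\varphi)$ with $|f|=1$ it follows that
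\begin{align}
\mathcal F[f]&\equiv\tfrac12\int n\Big[\kappa^2|\Pi_+\tau_rf\chi_-|^2+|(\partial_\varphi+i\kappa\tau_\varphi)(f\chi_-)|^2\Big]d\varphi\notag\\
&=\tfrac18+\tfrac12\kappa^2+\tfrac12\int n\,\big|f'-i(\tfrac12+\kappa\cos2\varphi)f\big|^2d\varphi .
\end{align}
If $f$ has winding $m$, Cauchy-Schwarz bounds the last integral below by $4\pi^2(m-\frac12)^2/\int n^{-1}$. The minimum thus requires $m=0$ or $1$. The equality case shows that, up to a constant phase, the minimizers are
\[
f_m=n^{-1/2}\,b_m\,e^{i\kappa\sin2\varphi}.
\]

For an upper bound take $w=f_m\chi_-e^{i\kappa(r/B-1)\sin2\varphi}$ on $r\ge B/2$. Extend it inward as a smooth unit spinor depending only on $\mathbf r/B$, which is possible because $S^3$ is simply connected. Then $\rho=\eta^2$, and the radial phase cancels the $\chi_-$ component of $(\partial_r+i\lambda\tau_r)w$. By Eqs.~(\ref{tail}) and (\ref{dens}), the right side of Eq.~(\ref{split}) equals $B^{-2}[\min\mathcal F+o(1)]$.

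The ground state does at least as well. Hence, in $L^2(dd\,d\varphi)$ on each strip of bounded $d$,
\[
\|B\partial_dw\|+\|\partial_\varphi w\|\le C,\qquad\|\Pi_+w\|\le CB^{-2},\qquad\big\||w|^2-1\big\|\le CB^{-1/2}.
\]
Along a subsequence, $w$ converges weakly in $H^1$ and strongly in $L^2$ to $f(\varphi)\chi_-$ with $|f|=1$. Also $\Pi_+B\partial_dw\rightharpoonup0$, because $B\Pi_+w\to0$. By lower semicontinuity on wider and wider strips, $B^2$ times the right side of Eq.~(\ref{split}) has lower limit at least $\mathcal F[f]$. So $f=e^{i\vartheta}f_m$ with $m\in\{0,1\}$.

Put $\xi=\psi-e^{i\vartheta}\Phi_m$. The bound on $\partial_\varphi w$ makes the convergence of $w$ in $L^2(dd)$ uniform in $\varphi$. With Eqs.~(\ref{lap}) and (\ref{dens}), this shows that the $L^2$ norm of $\xi$ on discs of fixed radius, centered at bounded $d$, is uniformly $o(B^{-1/2})$.

\emph{Step 5: continuation into the hole.} Let $u_\theta=\exp[-r^2/2+(B\mathbf e_\theta+i\lambda\tilde{\mathbf e}_\theta)\cdot\mathbf r]$. With $\chi_\pm=\chi_\pm(\theta)$, a direct calculation gives
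\[
(H+\tfrac12\lambda^2-\tfrac12)\,u_\theta\chi_-=u_\theta\Big[\tfrac12\chi_-+i\lambda(\boldsymbol\tau+\tilde{\mathbf e}_\theta)\cdot(\mathbf r-B\mathbf e_\theta)\chi_--iB(\partial_\theta\mathbf e_\theta\cdot\mathbf r)\chi_+\Big].
\]
By Eq.~(\ref{chi}), the middle term is parallel to $\chi_+$, and it is bounded for $r\le2B$. Multiply by $b_m$, integrate over $\theta$, and integrate the last term by parts. Its $\chi_-$ component then cancels the first term exactly. We obtain
\[
(H+\tfrac12\lambda^2-\tfrac12)\Phi_m=c_Be^{-r^2/2}\int\frac{d\theta}{2\pi}\,a(\theta,\mathbf r)\,\chi_+(\theta)\,e^{B\mathbf e_\theta\cdot\mathbf r},\qquad|a|\le C .
\]
Since $|\Pi_-(\varphi)\chi_+(\theta)|=|\sin\frac{\theta-\varphi}2|$, this and Eq.~(\ref{small}) show that $\xi$ satisfies Eq.~(\ref{hyp}).

For bounded $d$, Eq.~(\ref{kato}) implies that $v=\max(|\xi|,B^{-5/8})$ satisfies $-\nabla^2v\le Cv$ weakly. The local maximum principle \cite{GT} and Step 4 give $\xi=o(B^{-1/2})=o(U)$ uniformly there. Equation (\ref{comp}) extends this to the whole hole. Every sequence $B\to\infty$ has a subsequence of this kind, which proves Eq.~(\ref{main}).

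On bounded sets of $(X,Y)$, Eq.~(\ref{GP}) becomes $(\partial_X^2+\partial_Y^2-1)\psi=O(B^{-2})(|\psi|+|\nabla_{X,Y}\psi|)$. Interior estimates upgrade Eq.~(\ref{main}) to Eq.~(\ref{core}). The last assertion follows from Eqs.~(\ref{lap}) and (\ref{main}), since both components of $b_m\chi_-$ are bounded away from zero. $\square$

\subsection{Role of the SOC}

We now take $\varepsilon=0$. This covers perpendicular dipoles of any strength allowed by (\ref{stab}), and also the nondipolar gas. For $j=0,\pm1$ define
\begin{equation}
N_j(\kappa)=\#\{z\in(0,\kappa/2):\ J_0(z)+jJ_1(z)=0\}.
\end{equation}
Call $\kappa>0$ \emph{regular} if none of these three functions vanishes at $\kappa/2$.

\begin{theorem}
Let $\varepsilon=0$ and let $\kappa$ be regular. All zeros of $\Psi_j$ are nondegenerate, and the following hold.

(a) There are no zeros off the coordinate axes.

(b) Each open half of the $X$ axis carries exactly $N_j$ zeros, all of winding $-1$. Each open half of the $Y$ axis carries exactly $N_{-j}$ zeros, all of winding $+1$.

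(c) At the origin $\Psi_0\neq0$, while $\Psi_{\pm1}$ has a zero of winding $\pm\,\mathrm{sgn}[J_0^2(\kappa/2)-J_1^2(\kappa/2)]$.

(d) Along each open half-axis, the zeros of $\Psi_0$ alternate with those of $\Psi_1$, and also with those of $\Psi_{-1}$.

For large $B$, the zeros of $\psi_1$ and $\psi_2$ in $r\le B+L$ correspond one-to-one to those of $\Psi_m$ and $\Psi_{m-1}$. They have the same windings and lie at $(X,Y)/B+o(1/B)$.
\end{theorem}

One component therefore has exactly $4N_0$ zeros and the other has $2N_1+2N_{-1}+1$. Both numbers equal $2\lambda B/\pi+O(1)$.

\emph{Proof.} The last statement follows from (a)--(c) and Theorem 1, because nondegenerate zeros are stable under $C^1$ convergence.

\emph{Step 1: no zeros off the axes.} We use positive sums of squares, in the spirit of Gasper's proofs that certain entire functions have only real zeros \cite{Gasper}. By Eq.~(\ref{sym}) it suffices to take $X,Y>0$. Set
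\[
k=\kappa/2,\qquad a=(X+Y)^2/8,\qquad b=(X-Y)^2/8,\qquad\text{so that } a-b=XY/2>0 .
\]
For $\nu=\frac12,\frac32,\dots$ define
\[
Z_\nu(t)=\oint_{|s|>k}\frac{ds}{2\pi i}\,\frac{e^{st}}{(s^2+k^2)^{\nu}}\exp\Big(\frac a{s-ik}+\frac b{s+ik}\Big),
\]
with the branch that behaves as $s^{-2\nu}$ at infinity. Then $Z_\nu=O(t^{2\nu-1})$, and $\partial_aZ_\nu$ and $\partial_bZ_\nu$ both begin with $t^{2\nu}/(2\nu)!$.

The Laplace transform of $\cosh(2\sqrt{at})/\sqrt{\pi t}$ is $s^{-1/2}e^{a/s}$. The convolution theorem thus gives
\[
Z_{1/2}(1)=\frac1\pi\int_0^1\frac{\cosh(2\sqrt{at})\cosh(2\sqrt{b(1-t)})}{\sqrt{t(1-t)}}\,e^{ik(2t-1)}dt=\overline{\Psi_0},
\]
where the last equality is the substitution $t=\cos^2(\theta-\pi/4)$.

Let primes denote $\partial_t$. The contour integral gives
\begin{gather*}
\partial_aZ_\nu=Z_{\nu+1}'+ikZ_{\nu+1},\qquad\partial_bZ_\nu=Z_{\nu+1}'-ikZ_{\nu+1},\\
(\partial_t-ik)\partial_aZ_\nu=(\partial_t+ik)\partial_bZ_\nu=Z_\nu,\\
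tZ_\nu''+(2-2\nu)Z_\nu'+k^2tZ_\nu=[a+b+2ik(a\partial_a-b\partial_b)]Z_\nu ,
\end{gather*}
the last by an integration by parts in $s$. Introduce
\[
\mathcal J_\nu=\mathrm{Im}(\bar Z_\nu Z_\nu'),\qquad\Delta_\nu=a|\partial_aZ_\nu|^2-b|\partial_bZ_\nu|^2 .
\]
The first line gives
\begin{equation}
\Delta_\nu=(a-b)|\partial_bZ_\nu|^2+4ka\,\mathcal J_{\nu+1}.\label{rec1}
\end{equation}
The second gives $\Delta_\nu'=2\,\mathrm{Re}[\bar Z_\nu(a\partial_a-b\partial_b)Z_\nu]$. The third then gives $t\mathcal J_\nu'+(2-2\nu)\mathcal J_\nu=k\Delta_\nu'$, which integrates to
\begin{equation}
\mathcal J_\nu(t)=k\Big[\frac{\Delta_\nu(t)}t+(2\nu-1)\,t^{2\nu-2}\int_0^tu^{-2\nu}\Delta_\nu(u)\,du\Big].\label{rec2}
\end{equation}

Both relations preserve positivity. To exploit this, let $\delta_\nu=\sup_{0<t\le1}t^{-4\nu}\max(-\Delta_\nu,0)$. Equation (\ref{rec2}) gives $\mathcal J_\nu\ge-2k\delta_\nu t^{4\nu-1}$, and Eq.~(\ref{rec1}) then gives $\delta_\nu\le8k^2a\,\delta_{\nu+1}$. For large $\nu$, the contour $|s|=\nu/t$ gives $\delta_\nu\le C(4/\nu)^{4\nu}$. This decays faster than any geometric sequence, so every $\delta_\nu$ vanishes.

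Thus $\Delta_\nu\ge0$ and $\mathcal J_\nu\ge0$ on $(0,1]$. Using Eqs.~(\ref{rec1}) and (\ref{rec2}) once more,
\begin{equation}
2\,\mathrm{Re}\big(\partial_X\bar\Psi_0\,\partial_Y\Psi_0\big)=\Delta_{1/2}(1)\ge4k^2a\,XY\int_0^1t^{-3}|\partial_bZ_{3/2}|^2dt>0.\label{pos}
\end{equation}
Since $\mathcal J_{1/2}(1)=k\Delta_{1/2}(1)>0$, we have $\Psi_0\neq0$. Also $\Psi_{\pm1}=(\partial_X\pm i\partial_Y)\Psi_0$, so a zero of $\Psi_{\pm1}$ would make the left side of Eq.~(\ref{pos}) vanish. This proves (a).

\emph{Step 2: the zeros on the axis.} The functions $A_j(X)=\Psi_j(X,0)$ and $D_j(X)=-i\partial_Y\Psi_j(X,0)$ are real. The first has the parity of $j$ and the second has the opposite parity. Primes now denote $\partial_X$. The $\theta$ derivatives of the integrand of $\Psi_j$, and of $\sin\theta$ times it, integrate to zero. This gives
\begin{equation}
2\kappa A_j''=(\kappa+j)A_j-XD_j,\qquad2\kappa D_j''=(\kappa+j)D_j+XA_j-(XA_j')'.\label{ode}
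\end{equation}
As is familiar for self-adjoint fourth-order equations \cite{LN}, there is a monotone quadratic form:
\begin{equation}
\Omega_j=2\kappa(A_jD_j'-A_j'D_j)+XA_jA_j',\qquad\Omega_j'=X(A_j^2+A_j'^2+D_j^2).
\end{equation}
At a zero of $A_j$, the Jacobian of $\Psi_j$ is $A_j'D_j=-\Omega_j/(2\kappa)$. We claim that, for every $\kappa>0$,
\begin{equation}
\Omega_j>0\quad\text{at every positive zero of }A_j.\label{claim}
\end{equation}
Such zeros are then nondegenerate with winding $-1$. Since $\Omega_j$ is strictly increasing, we need only treat the first zero $X_1$, and only when $\Omega_j(0)<0$.

Put $\zeta=X/(2\kappa)$, $P=A_1=A_0'-D_0$ and $M=A_{-1}=A_0'+D_0$. Define $S$ and $T$ by $S+T=2A_0$ and $S-T=4(D_0'+\zeta A_0')$. Equation (\ref{ode}) with $j=0$ becomes
\begin{equation}
P'=\tfrac12T+\zeta P,\qquad M'=\tfrac12S-\zeta M,\qquad S'=M+2\zeta A_0,\qquad T'=P-2\zeta A_0.\label{sys}
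\end{equation}
Moreover $D_1=\frac12S-\zeta P$ and $D_{-1}=-\frac12T-\zeta M$. At $X=0$,
\[
P=M=0,\qquad S=J_0-J_1,\qquad T=J_0+J_1,\qquad\Omega_{\pm1}=\mp\tfrac12\kappa ST,
\]
with Bessel argument $\kappa/2$. Dividing Eq.~(\ref{pos}) by $Y$ and letting $Y\to0$ gives
\begin{equation}
MS+PT>0\qquad(X>0).\label{acute}
\end{equation}
We may change the overall sign of the solution in each of the following cases.

\emph{Case $j=0$.} We may take $A_0(0)>0>D_0'(0)$. Just to the right of the origin, $A_0'>0>D_0$ and $\Omega_0<0$. While these inequalities hold, $A_0''>0$ and
\[
2\kappa A_0^2\,(D_0/A_0)'=\Omega_0-XA_0A_0'<0 .
\]
So $A_0'>0>D_0$ persists until $\Omega_0$ reaches zero. Hence $A_0$ has no zero where $\Omega_0\le0$.

\emph{Case $j=1$.} We may take $S(0),T(0)>0$, so $P>0$ on $(0,X_1)$. Equation (\ref{sys}) and $A_0'=(P+M)/2$ keep $M$, $S$ and $A_0$ positive on $(0,X_1]$. If $P'(X_1)=0$, then $T=0$ and $P''=-\zeta A_0<0$ at $X_1$, which contradicts $P>0$ to the left. So $P'<0<D_1$ at $X_1$, as required.

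\emph{Case $j=-1$.} We may take $S(0)>0>T(0)$, so $M>0$ on $(0,X_1)$. As long as $T<0$, we have $P<0$. At a first zero of $T$ in $(0,X_1]$, Eq.~(\ref{acute}) would give $S>0$, and so $T'=P-\zeta S<0$. This is impossible, so $T<0$ on $(0,X_1]$. If $M'(X_1)=0$, then $S=0$ and $M''=\zeta T/2<0$ at $X_1$, again a contradiction. So $M'<0<D_{-1}$ at $X_1$. This proves Eq.~(\ref{claim}).

\emph{Step 3: counting.} At $\kappa=0$, $A_j=I_{|j|}$ has no positive zero. As $\kappa$ increases through a bounded interval, the positive zeros stay simple and bounded. Their number can change only at $X=0$, when the leading Taylor coefficient of $A_j$ vanishes. That coefficient is $J_0$ for $j=0$ and $(J_0+jJ_1)/2$ for $j=\pm1$.

Let $\kappa_*$ be such a threshold. Then $\kappa_*>1$, since $J_0>J_1>0$ on $(0,\frac12]$. From the integral, $\partial_\kappa A_j=D_j'$. Since $J_0$ and $J_1$ have no common zero, $D_0'(0)=-J_1/2$ is nonzero at a threshold for $j=0$, and $D_j(0)=(jJ_0-J_1)/2$ is nonzero at a threshold for $j=\pm1$. Apply the implicit function theorem to $A_0$ or to $A_{\pm1}/X$, taking Taylor coefficients from Eq.~(\ref{ode}). The zero set near $(0,\kappa_*)$ is
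\begin{equation}
\kappa-\kappa_*=\frac{X^4}{24\kappa_*}+O(X^6)\quad(j=0),\qquad
\kappa-\kappa_*=\frac{X^2}{6(\kappa_*+j)}+O(X^4)\quad(j=\pm1).
\end{equation}
Exactly one positive zero is thus born at each threshold, and none is lost. With Eq.~(\ref{sym}) this proves (b). Part (c) follows from $\Psi_0(0,0)=J_0$ and
\[
2\Psi_{\pm1}=(J_0\pm J_1)X\pm i(J_0\mp J_1)Y+O(|X|^3+|Y|^3).
\]

Finally, $A_0=P=0$ would give $\Omega_0=-2\kappa A_0'^2\le0$, and $A_0=M=0$ would give $\Omega_{-1}=-\kappa S^2/2\le0$. Both contradict Eq.~(\ref{claim}), so the zeros of $A_0$ never cross those of $A_{\pm1}$. Their births alternate, because $J_1/J_0=\sum_l2z/(j_{0,l}^2-z^2)$ increases between its poles $j_{0,l}$ \cite{Watson}. This proves (d). $\square$

\subsection{Role of the DDI}

Tilted dipoles enter the limit only through $\varepsilon$. The line density of the ring is proportional to $1/g(\varphi)$, so it is largest where the ring runs parallel to the in-plane polarization. Since $\Lambda\le\sqrt\pi q$, we have $\bar\Lambda\le a_z$ and
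\begin{equation}
\varepsilon\le\frac{3\gamma a_z\sin^2\alpha}{2(g_c-\gamma)}.
\end{equation}
For any fixed $\gamma$ allowed by (\ref{stab}), tight axial confinement therefore makes $\varepsilon$ small. This includes the in-plane polarization $\alpha=\pi/2$ used in Ref.~\cite{Li}.

\begin{theorem}
(a) For each regular $\kappa$ there is $\varepsilon_0(\kappa)>0$ such that, for $0\le\varepsilon<\varepsilon_0$, all conclusions of Theorem 2 hold for $\Psi_j(\cdot\,;\kappa_m,\varepsilon)$ and for the ground state, with the same numbers $N_j(\kappa)$.

(b) Fix any $|\varepsilon|<1$ and $0<s_1<s_2$. Let $\kappa\to\infty$ with $X=s\sqrt\kappa$, $s\in[s_1,s_2]$ and $Y$ bounded. Then, uniformly,
\begin{equation}
\sqrt{\pi\kappa}\,e^{-X/\sqrt2}\,\Psi_j=\cosh\Big(\frac Y{\sqrt2}+i\Theta\Big)+o(1),\qquad\Theta=\frac{s^2}8-\frac\kappa2+\frac{(j+1)\pi}4.\label{cosh}
\end{equation}
This part of the $X$ axis carries $(s_2^2-s_1^2)/(8\pi)+O(1)$ nondegenerate zeros of winding $-1$, located at
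\begin{equation}
X_l^2=4\kappa\big[\kappa-2\pi l-\tfrac\pi2(j-1)+o(1)\big],\qquad l\in\mathbb Z.\label{law}
\end{equation}
The $Y$ axis carries the same string with $j\to-j$ and winding $+1$.
\end{theorem}

By Theorem 1, these zeros appear in the ground state when $\kappa$ is fixed and $B$ is large, with $\kappa_m$ in place of $\kappa$ in Eq.~(\ref{law}). So for every interaction obeying (\ref{stab}), the ground state can contain arbitrarily long crossed strings.

\emph{Proof.} (a) The functions $\Psi_j$ depend continuously on $(\kappa,\varepsilon)$ in $C^1$ on bounded sets, and their zeros stay in a fixed disc. Each nondegenerate zero continues uniquely. The reflections in Eq.~(\ref{sym}) then keep it on its axis.

(b) Move the contour to $\theta=t-i\delta\cos2t$, with $\delta>0$ small enough to avoid the branch points of the weight. On this contour $\mathrm{Re}\cos\theta\le1/\sqrt2+C|\cos2t|$. The integrand is therefore bounded by
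\[
C\exp\big(X/\sqrt2+C\sqrt\kappa\,|\cos2t|-\delta\kappa\cos^22t\big).
\]
Only $O(\kappa^{-1/2})$ neighborhoods of the zeros of $\cos2t$ contribute. Those at $\pm3\pi/4$ are smaller by a factor $O(e^{-\sqrt2X})$. At $\pm\pi/4$ the weight equals one for every $\varepsilon$.

Put $\theta=\pi/4+u/\sqrt\kappa$. Dominated convergence leaves the Gaussian integral
\[
\int e^{iu^2-su/\sqrt2}\,du=\sqrt\pi\,e^{i\pi/4+is^2/8}.
\]
The point $\pi/4$ thus contributes $\frac12e^{Y/\sqrt2+i\Theta}$ to Eq.~(\ref{cosh}). The point $-\pi/4$ contributes $\frac12e^{-Y/\sqrt2-i\Theta}$.

The same estimates hold for slightly complex $s$ and $Y$, so Eq.~(\ref{cosh}) holds in $C^1$ in $(s,Y)$. Its leading term vanishes exactly when $Y=0$ and $\cos\Theta=0$, with Jacobian $-s/(4\sqrt2)$. These zeros persist, and Eq.~(\ref{sym}) keeps them on the axis and gives the second string. $\square$

Table I lists the first steps of the sequence described by Theorem 2.

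\begin{table}[h]
\caption{Vortex content of the ring phase for $\varepsilon=0$ and large $B$. The interval ends are twice the zeros of $J_0$ and $J_0\pm J_1$, rounded from tabulated Bessel values.}
\begin{tabular}{ccccc}
\hline\hline
$\kappa=\lambda B$ & $(N_{-1},N_0,N_1)$ & Zeros of $\Psi_0$ & Zeros of $\Psi_{\pm1}$ & Central winding of $\Psi_1$\\ \hline
$0$--$2.87$ & $(0,0,0)$ & 0 & 1 & $+1$\\
$2.87$--$4.81$ & $(1,0,0)$ & 0 & 3 & $-1$\\
$4.81$--$6.23$ & $(1,1,0)$ & 4 & 3 & $-1$\\
$6.23$--$9.36$ & $(1,1,1)$ & 4 & 5 & $+1$\\
$9.36$--$11.04$ & $(2,1,1)$ & 4 & 7 & $-1$\\
$11.04$--$12.5$ & $(2,2,1)$ & 8 & 7 & $-1$\\ \hline\hline
\end{tabular}
\end{table}

\subsection{Spin textures}

Assume the conditions of Theorem 2 or Theorem 3(a), with $B$ large. The two components have no common zero, so $\mathbf S=\psi^\dagger\boldsymbol\sigma\psi/\rho$ is defined throughout $r\le B+L$. By Eqs.~(\ref{lap}) and (\ref{main}), it approaches the hyperbolic texture $(-\cos\varphi,\sin\varphi,0)$ wherever $Br\to\infty$.

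The spin points up exactly at the zeros of $\psi_2$ and down exactly at the zeros of $\psi_1$. Since $S_x+iS_y=2\bar\psi_1\psi_2/\rho$, the in-plane spin winds with a zero of $\psi_2$ and against a zero of $\psi_1$. The two poles have opposite orientation, so in both cases the local degree of $\mathbf S$ equals the winding of the zero. Each zero is thus the core of a meron, whose conventional charge is half its winding.

The merons have charge $-1/2$ along the $x$ axis and $+1/2$ along the $y$ axis. Their polarities alternate by Theorem 2(d), so neighboring pairs form skyrmions of opposite sign on the two axes. A single meron sits at the center. Its charge reverses whenever $J_0^2-J_1^2$ changes sign at $\kappa/2$. This accounts, in the present limit, for the occurrence of both a central half-skyrmion and a central half-antiskyrmion in cross-shaped lattices like those of Ref.~\cite{Li}.

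The total charge of the limiting texture follows from Stokes' theorem. On a large circle in the $(X,Y)$ plane the two components have asymptotically equal weights, bounded angular phase gradients, and windings $m$ and $m-1$. Hence
\begin{equation}
Q=\frac1{4\pi}\int\mathbf S\cdot(\partial_X\mathbf S\times\partial_Y\mathbf S)\,dX\,dY
=\lim\frac1{2\pi}\oint\sum_{i=1,2}\frac{|\psi_i|^2}\rho\,d\arg\psi_i=m-\tfrac12,
\end{equation}
however long the strings are.

\section{Conclusion}

We have solved the ring phase of the spin-orbit-coupled dipolar condensate in a strong quadrupole field. Every ground state approaches one of two explicit spinors, on the ring and throughout the hole. For zero or small ring anisotropy, the hidden vortex-antivortex cluster is exactly a pair of crossed strings. New vortices emerge from the center when $\lambda B/2$ passes a zero of $J_0$ or $J_0\pm J_1$, with thresholds that do not depend on the contact interactions when $\varepsilon=0$. For any anisotropy, large $\lambda B$ produces long strings with the spacing law (\ref{law}).

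These results concern $B\to\infty$ at fixed $\lambda B$ and fixed interactions. We give no numerical value for the field at which this regime sets in, and we claim no quantitative agreement with the finite-field simulations of Ref.~\cite{Li}. The visible strings found there at strong SOC in a wide cloud lie outside this limit. For large $\varepsilon$ we have not excluded additional zeros off the axes, and we make no statement about the far exterior of the ring.

\end{document}
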